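\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\fS}{\mathsf{S}}
\newcommand{\fC}{\mathsf{C}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fF}{\mathsf{F}}
\let\eps=\varepsilon

\title{The Capacity of a Channel without Collision Detection Exceeds $1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Foss, Hajek and Turlikov by proving that a multiple-access channel without collision detection has capacity larger than $1/e$. On this channel, a message is delivered when it is the only one to send during a time step. Listeners learn whether a delivery happened, but cannot tell silence from a collision. The best known arrival rate has been $1/e\approx0.368$ since 1990. We give a stable protocol for every Poisson rate up to $0.38$.

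The proof rests on a general theorem: the capacity equals the best success rate of a finite procedure that may abandon as many messages as it likes. Every smaller rate can also be sustained against an adaptive adversary, by messages that have no common clock and hear nothing before they arrive. As a second application, we show that with collision detection and one readable bit in each delivered message, the capacity exceeds $0.49$. This is more than the rate $0.4877$ of the best splitting algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}

On a \emph{multiple-access channel}, messages compete for a resource that can serve one of them per time step. A step with a single sender is a \emph{success}, and the sender then leaves. A step with no senders is \emph{silent}, and a step with several is a \emph{collision}. Neither of these delivers anything. In the standard model, messages arrive according to a Poisson process with rate~$\lambda$. The \emph{capacity} is the supremum of the rates at which some protocol keeps the system stable.

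What can be achieved depends on what the messages hear. Goldberg and Lapinskas~\cite{GL} recently proved Aldous's conjecture~\cite{Aldous} that backoff protocols, in which a message learns only the fate of its own sends, are unstable at every positive rate. If instead everyone can distinguish all three outcomes of every step, then splitting algorithms are stable up to rate $0.4877$~\cite{Gallager,MH,TM}.

Between these models lies the channel \emph{without collision detection}, where everyone hears the successes but silence and collision sound alike. It is a natural model for receivers that cannot separate interference from background noise. Tsybakov and Beloyarov~\cite{TB} reached rate $1/e$ on this channel in 1990, with the help of a station that sends test messages. Foss, Hajek and Turlikov~\cite{FHT} removed the test messages. In their protocols, all waiting messages send with a common probability, and $1/e$ is the limit for protocols of this kind. They asked whether more is possible when messages can be told apart by their arrival times.

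\begin{question}[Foss, Hajek and Turlikov~\cite{FHT}]\label{q:FHT}
On a channel without collision detection, can protocols that use arrival times be stable at rates above $1/e$?
\end{question}

Our main result answers Question~\ref{q:FHT} affirmatively.

\begin{theorem}\label{thm:main}
On a channel without collision detection, there is a stable protocol for every arrival rate $\lambda\in(0,0.38]$.
\end{theorem}

The protocol sends no test messages, and nobody reads the contents of a delivered message.

We deduce Theorem~\ref{thm:main} from a characterisation of the capacity that holds for three types of feedback. Type $\fS$ announces only whether a step was a success. Type $\fC$ adds collision detection. Type $\fH$ adds collision detection and one \emph{header} bit, which is chosen by the successful message and heard by everyone.

A \emph{trial} is a protocol that runs for a fixed number of steps on a Poisson number of messages, with no obligation to deliver them all. Its \emph{yield} is the expected fraction of its steps that are successes. Let $Y_\fF$ be the supremum of the yields of trials with feedback~$\fF$. A \emph{classical} protocol may use the step number and the whole history of the channel. In a \emph{clock-free} protocol, a message knows only what it has heard since it arrived. Full definitions are in Sections~\ref{sec:prelim} and~\ref{sec:volume}.

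\begin{theorem}\label{thm:general}
Fix $\fF\in\{\fS,\fC,\fH\}$ and $\lambda>0$. Write $Q_t$ for the number of messages present at step~$t$.
\begin{enumerate}[(i)]
\item If $\lambda<Y_\fF$, then some classical protocol is stable for Poisson arrivals with rate~$\lambda$.
\item If $\lambda<Y_\fF$ and $\beta>0$, then some clock-free protocol has the following property. Suppose that an adaptive adversary injects at most $\lambda|I|+\beta\log T$ messages during each interval $I\subseteq\{1,\ldots,T\}$. Then $\max_{t\le T}Q_t\le 2T^{2/3}$ with probability $1-O(1/T)$. The protocol does not depend on~$T$.
\item If $\lambda>Y_\fF$, then with Poisson arrivals of rate $\lambda$ no classical protocol has $Q_T/T\to0$ in probability.
\end{enumerate}
\end{theorem}

Thus $Y_\fF$ is the capacity. Moreover, the sustainable rate does not depend on having a clock, on knowing the past, or on the arrivals being random. Our second application concerns feedback~$\fH$.

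\begin{theorem}\label{thm:header}
With collision detection and one header bit, there is a stable protocol for every arrival rate $\lambda\in(0,0.49]$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:header} are lower bounds. We do not determine the numerical value of any of the three capacities.

The rest of this section contains a proof sketch (Section~\ref{sec:sketch}), the history of the problem (Section~\ref{sec:context}), a comparison with other models (Section~\ref{sec:related}) and a guide to the paper (Section~\ref{sec:outline}).

\subsection{Proof sketch}\label{sec:sketch}

Suppose that a Poisson group of messages sends, and no success is heard. The group is now either empty or of size at least two. If it is empty, further sends from it will never reveal this with certainty, so a protocol must eventually give up on it. The abandoned group is no longer Poisson, and any messages in it must still be delivered.

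Our way around this loosely resembles the organising idea of Goldberg and Lapinskas~\cite{GL}. They compare a backoff process with a \emph{volume process}, which is kept exactly Poisson under conditioning by dropping messages. A separate \emph{escape process} accounts for the ways in which the real system falls short of the volume process, and for this a crude upper bound is enough. They use the decomposition to show that a jam persists. We show that a high success rate persists. We borrow their terminology and the aim of keeping a population Poisson, but none of their lemmas.

In our volume process, each block of steps runs one trial on a few volunteers drawn from a large pool. The volunteers that the trial abandons return to the pool, and what was learned about them is discarded. Provided that the pool's size is roughly known, we obtain the following.
\begin{equation*}\tag*{(Volume invariant)}
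\begin{gathered}
\text{Conditioned on the entire past, the volunteers can be coupled}\\
\text{with an exactly Poisson group, with a small probability of error.}
\end{gathered}
\end{equation*}

With Poisson arrivals, the escape process consists of the rare messages that outlive their batch. A slow protocol on a tiny fraction of the steps can handle these. Without a clock, the volume process is instead disturbed by newcomers, who must eventually send in case the channel is empty. The escape process then counts the blocks that they spoil.

It remains to find a good trial. The key observation is that a success in a group which has already failed proves that the group is still non-empty. From then on, every failure of the whole group is known to be a collision. We make two attempts to obtain such a success, and abandon the group if both fail. The groups that pass this test are cleared quickly enough to pay for those that do not.

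\subsection{Context}\label{sec:context}

Early algorithms for feedback $\fS$ are due to Mehravari and Berger~\cite{MB}; see also~\cite{PA}. Before~\cite{TB}, no rate above $0.329$ was known. Algorithms that postpone unresolved intervals are discussed in~\cite{FHT}, and reach rate $0.317$. Our protocol also postpones work. The difference is that it pools the postponed messages and later serves them at the full rate.

For feedback $\fC$, the splitting algorithms of Gallager~\cite{Gallager} and of Tsybakov and Mikhailov~\cite{TM} were optimised by Mosely and Humblet~\cite{MH}. Vvedenskaya and Pinsker~\cite{VP} obtained a further gain in the seventh decimal place. Tsybakov and Likhanov~\cite{TL} proved the upper bound $0.5683$, which also applies to feedback~$\fS$. The survey~\cite{ARF} lists $0.4877$ and $0.5683$ as the current bounds. We know of no earlier improvement on $0.4877$ that uses a header.

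\subsection{Related work}\label{sec:related}

With collision detection, the idea of estimating the size of a batch and dividing it into nearly Poisson groups is due to Greenberg, Flajolet and Ladner~\cite{GFL} and to Cidon and Sidi~\cite{CS}. Humblet~\cite{Humblet} showed that, with Poisson arrivals, rate $0.487$ does not require messages to listen before they arrive.

For adversarial arrivals without a clock, Chang, Jin and Pettie~\cite{CJP} achieve utilisation $1/e-\eps$ with collision detection. Bender, Kopelowitz, Kuszmaul and Pettie~\cite{BKKP} achieve some positive constant throughput without it. Theorem~\ref{thm:general}(ii) gives rates $0.487$ and $0.38$ in these two models. The guarantees are of different kinds, however: both earlier papers allow unrestricted arrivals, and~\cite{CJP} also tolerates jamming.

Our clock-free protocol adapts three devices from~\cite{BKKP}. Newcomers back off until they hear a success, a success serves as a shared time origin, and a batch protects itself by jamming that gradually fades.

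\subsection{Organisation of the paper (with commentary)}\label{sec:outline}

Section~\ref{sec:prelim} gives the model and some standard estimates. Section~\ref{sec:volume} defines trials and proves the volume invariant. Sections~\ref{sec:S} and~\ref{sec:H} construct our two trials; the calculations there can be checked with a pocket calculator. Section~\ref{sec:escape} turns any trial into a stable protocol. Section~\ref{sec:clockfree}, the most technical part, turns any trial into a clock-free protocol. Section~\ref{sec:final} assembles the theorems and Section~\ref{sec:discussion} lists open problems. A reader who wants only Theorem~\ref{thm:main} can skip Sections~\ref{sec:H} and~\ref{sec:clockfree}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Logarithms are natural. Steps are numbered $1,2,\ldots$, and the system starts empty. Messages arrive at the start of a step. With Poisson arrivals, their numbers are independent $\Po(\lambda)$ variables. A \emph{failure} is a step that is not a success. Each message has a private \emph{seed}, uniform in $[0,1]$, which supplies its random choices.

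In a \emph{classical protocol}, a message's action is a function of its seed, its arrival step, all previous feedback, and public random bits. (Public bits are also used in~\cite{FHT}.) When arrivals occur in continuous time, the fractional parts of the arrival times are independent and uniform, so they can serve as the seeds. A classical protocol then distinguishes messages only by their arrival times, as in Question~\ref{q:FHT}.

In a \emph{clock-free protocol}, a message's action is a function of its seed and the feedback since its arrival. An \emph{adaptive adversary} chooses each step's arrivals knowing all past events and random choices, but no future ones.

A protocol is \emph{stable} if, for some $M$, the states of the system after steps $M,2M,\ldots$ form a Harris ergodic Markov chain. This means that the chain converges in total variation to a single probability distribution from every initial state. We use one published result about protocols.

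\begin{theorem}[{\cite[Theorem 1]{FHT}}]\label{thm:FHT}
Suppose that the numbers of arrivals in successive steps are i.i.d., with an arbitrary distribution whose mean lies in $(0,1/e)$. Then there is a protocol with feedback $\fS$, using public random bits, for which the backlog and the protocol's public counter together form a Harris ergodic Markov chain.
\end{theorem}

\subsection{Tail bounds}

\begin{lemma}\label{lem:standard}
The following hold.
\begin{enumerate}[(a)]
\item Suppose that messages send independently, with probabilities at most $1/2$ that sum to~$\sigma$. Then none sends with probability at least $e^{-2\sigma}$. Exactly one sends with probability between $\sigma e^{-2\sigma}$ and $\sigma e^{1-\sigma}$.
\item Let $X_1,\ldots,X_k$ be an adapted sequence in $[0,x]$. Then $\sum_iX_i$ differs from $\sum_i\E[X_i\mid\text{past}]$ by more than $z$ with probability at most $2\exp(-z^2/(2kx^2))$.
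\item Let $\mathcal E_1,\mathcal E_2,\ldots$ be adapted events with conditional probabilities $h_1,h_2,\ldots$. The probability that, for some $k$, none of $\mathcal E_1,\ldots,\mathcal E_k$ occurs and $h_1+\cdots+h_k\ge z$ is at most $e^{-z}$.
\item The total variation distance between $\Bin(m,p)$ and $\Po(\Lambda)$ is at most $mp^2+|mp-\Lambda|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $e^{-2p}\le1-p\le e^{-p}$ for $p\le1/2$. Part (b) is Azuma's inequality. For (c), apply the maximal inequality to the non-negative supermartingale $\prod_{i\le k}e^{h_i}\mathbf 1[\text{not }\mathcal E_i]$. For (d), Le Cam's inequality bounds the distance to $\Po(mp)$ by $mp^2$. The distance between two Poisson distributions is at most the difference of their means.
\end{proof}

\section{Trials and the volume process}\label{sec:volume}

This section defines $Y_\fF$, gives a convenient way to bound it below, and establishes the volume invariant.

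\begin{definition}\label{def:trial}
A \emph{trial} with \emph{length} $L$ and \emph{volume} $\Lambda$ is a protocol for steps $1,\ldots,L$ that uses no public bits. It is run by $\Po(\Lambda)$ messages, all present from step~$1$. Its \emph{yield} is its expected number of successes divided by~$L$. The supremum of the yields of trials with feedback $\fF$ is~$Y_\fF$.
\end{definition}

Using their seeds, the messages of a trial can choose uniform positions in $[0,\Lambda]$. Disjoint intervals then contain independent Poisson groups. In particular, several copies of a trial can be run in succession, so its length and volume can be made arbitrarily large without changing its yield.

It is easier to design rules with a variable duration. A \emph{procedure} obtains its messages by \emph{opening} independent Poisson groups, with total mean at most $2$ per step. It stops at a time determined by the feedback. Its \emph{profit at price $c$} is its number of successes minus $c$ times its number of steps.

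\begin{lemma}\label{lem:profit}
Suppose that a procedure with feedback $\fF$ has finite expected duration and positive expected profit at price~$c$. Then $Y_\fF>c$.
\end{lemma}
\begin{proof}
Run independent copies of the procedure one after another, and stop after $L$ steps. Taking the groups to be consecutive intervals of $[0,2L]$ makes this a trial. By the strong law of large numbers and bounded convergence, its yield tends to the procedure's expected number of successes divided by its expected duration. This ratio exceeds~$c$.
\end{proof}

\begin{lemma}[Volume invariant]\label{lem:volume}
Fix a trial with length $L$, volume $\Lambda$ and yield $y$, and fix a real number $n\ge\Lambda$. Suppose that each of $m$ messages \emph{volunteers} independently with probability $\Lambda/n$. Suppose that the volunteers run the trial with fresh seeds and that nobody else sends. Then the expected number of successes is at least
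\[
L\Big(y-\frac{m\Lambda^2}{n^2}-\Lambda\Big|\frac mn-1\Big|\Big).
\]
\end{lemma}
\begin{proof}
Couple the number of volunteers with a $\Po(\Lambda)$ variable, using Lemma~\ref{lem:standard}(d). When the two agree, use the same seeds, so that the executions are identical. When they disagree, at most $L$ successes are lost.
\end{proof}

Lemma~\ref{lem:volume} uses only fresh random choices, so it remains valid conditioned on any history.

\section{A trial without collision detection}\label{sec:S}

The goal of this section is to show that $Y_\fS>0.38$. In a \emph{full step}, every remaining message of the group sends. In a \emph{random step}, each of them sends independently with probability $2/5$.

\begin{definition}\label{def:S}
The procedure $P_\fS$ opens one group with mean $1.8$ and continues as follows.
\begin{enumerate}[({P}1)]
\item Take a full step. If it is a success, stop.
\item Take random steps until one is a success. If the first two both fail, stop.
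\item Take a full step. If it is a success, stop. Otherwise take random steps until one is a success, and then repeat (P3).
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:S}
$Y_\fS>0.38$.
\end{proposition}
\begin{proof}
Let $c=0.38$. A random step with $k$ messages succeeds with probability $s_k=k(2/5)(3/5)^{k-1}$.

If (P3) is reached, then the group had at least two messages and exactly one has left. So (P3) starts with some $m\ge1$ messages. It delivers all of them, in expected time
\[
t_m=m+\sum_{i=2}^m\frac1{s_i}.
\]
This grows at most exponentially in $m$, so $P_\fS$ has finite expected duration.

Write the expected profit, given that the group has $k$ messages, as $g_k-c$. Then $g_0=-2c$ and $g_1=1$. For $k\ge2$, part (P2) takes $2-s_k$ steps in expectation and leads to (P3) with probability $s_k(2-s_k)$. Hence
\[
g_k=(2-s_k)\big(s_k(k-c\,t_{k-1})-c\big).
\]
The first few values are as follows.
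\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\\hline
s_k&0.48&0.432&0.3456&0.2592&0.186624&0.1306368\\
t_{k-1}\le&1&4.08334&7.39815&11.29167&16.14970&22.50806\\
g_k\ge&0.6043&0.3852&0.0509&-0.3416&-0.7355&-1.0897
\end{array}
\]
Now let $k\ge8$. We have $s_3\le s_2$, and $s_{i+1}\le0.8s_i$ for $i\ge3$. Therefore
\[
\sum_{i=2}^{k-1}\frac{s_k}{s_i}\le\sum_{d=1}^{k-3}0.8^d+0.8^{k-3}\le4 .
\]
It follows that $s_k(k-c\,t_{k-1})\ge-4c$, so $g_k\ge-10c=-3.8$. Since $\sum_{k\ge8}1.8^k/k!<0.0034$,
\begin{align*}
\sum_{k\ge0}\frac{1.8^k}{k!}g_k&\ge-0.76+1.8+0.9789+0.3744+0.0222\\
&\qquad-0.0538-0.0348-0.0133-0.0130>2.3 .
\end{align*}
On the other hand, $c\,e^{1.8}<2.2989$. So the expected profit is positive, and Lemma~\ref{lem:profit} applies.
\end{proof}

\section{A trial with a header bit}\label{sec:H}

The goal of this section is to show that $Y_\fH>0.49$. A splitting algorithm resolves a collided group by letting part of it send. We let this part send together with a fresh group. A collision in such a step is then likely to involve exactly one message from the old group, and that message is easy to deliver. If the step is a success, the header tells us which group it came from.

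\begin{definition}\label{def:H}
The procedure $P_\fH$ keeps a stack of groups, each known to contain at least two messages. To \emph{test} a set is to let all of its messages send. To \emph{check} a non-empty set is to test it, and to push it onto the stack if it collides.

The \emph{opening move} opens groups $G_1$ and $G_2$, with means $0.6$ and $0.7$, and tests $G_1\cup G_2$. If there is a collision, it tests $G_1$. After silence it pushes $G_2$, after a success it checks $G_2$, and after a collision it pushes~$G_1$.

Then, until the stack is empty, the procedure repeats the following \emph{joint move}.
\begin{enumerate}[({J}1)]
\item Pop a group $G$. Form $A\subseteq G$ by including each message independently with probability $0.27$. Open a group $F$ with mean $0.64$. Test $A\cup F$, with the header saying whether the sender is in~$F$.
\item If there was a collision, test $A$. After silence, push $F$. After a success, check $F$. After a collision, push $A$ and end the move.
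\item If a message of $A$ has succeeded, check $G\setminus A$. Otherwise push~$G$.
\end{enumerate}
Undelivered messages that are not on the stack at the end of a move are abandoned.
\end{definition}

The opening move is the usual splitting step~\cite{Gallager,MH,TM}. The gain comes from the joint move.

\begin{proposition}\label{prop:H}
$Y_\fH>0.49$.
\end{proposition}
\begin{proof}
Let $c=0.49$ and $f=0.64$. For a joint move with $|G|=k$, let $P_j=\binom kj0.27^j\,0.73^{k-j}$ be the probability that $|A|=j$.

\medskip\noindent\textbf{Duration.}
If $0<|A|<k$, then at least one message of $G$ leaves the stack. This has probability $1-P_0-P_k\ge0.3942$. The expected number of messages that $F$ adds to the stack is at most $f(1-e^{-f})<0.303$. So the number of messages on the stack has drift at most $-0.09$ per move. Hence the expected number of moves is finite. Each move takes at most four steps.

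\medskip\noindent\textbf{Values.}
Define
\[
u_1=1,\quad u_2=0.565,\quad u_3=0.133,\quad u_4=-0.222,\quad u_5=-0.462,
\]
and $u_k=-0.34k$ for $k\ge6$. The \emph{value} of the stack is the sum of $u_{|G|}$ over its groups. Let
\[
U(x)=\sum_{k\ge2}u_k\frac{x^k}{k!}=\sum_{k=2}^5u_k\frac{x^k}{k!}-0.34\,x\Big(e^x-\sum_{k=0}^4\frac{x^k}{k!}\Big).
\]
Direct evaluation gives
\begin{equation}\label{eq:U}
U(0.6)\ge0.1048,\qquad U(0.64)\ge0.1193,\qquad U(0.7)\ge0.1427 .
\end{equation}
We will show that profit plus stack value has positive expectation after the opening move, and does not decrease in expectation during a joint move.

\medskip\noindent\textbf{The joint move.}
Suppose that $|A|\le1$. Then $F$ is delivered if $|F|=1$ and pushed if $|F|\ge2$. Its expected contribution is $w=fe^{-f}+e^{-f}U(f)\ge fe^{-f}+0.0629$. There are three cases.
\begin{itemize}
\item If $|A|=0$, then the move takes one step, plus one more when $|F|\ge2$, and $G$ is pushed. The expected total is $R_0+u_k$, where $R_0=w-c(2-(1+f)e^{-f})\ge-0.15591$.
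\item If $|A|=1$, then (J1) and (J2) take one step, plus two more when $|F|\ge1$. The message in $A$ is delivered, and (J3) contributes $u_{k-1}-c$. The expected total is $R_1+u_{k-1}$, where $R_1=w+1-c(4-2e^{-f})\ge-0.04289$.
\item If $|A|=j\ge2$, then the total is $u_j-2c$.
\end{itemize}
So we must show that, for all $k\ge2$,
\begin{equation}\label{eq:joint}
u_k\le P_0(R_0+u_k)+P_1(R_1+u_{k-1})+\sum_{j=2}^kP_j(u_j-0.98).
\end{equation}
Equivalently, $u_k$ must be at most
\[
\frac{P_0R_0+P_1(R_1+u_{k-1})+\sum_{j=2}^{k-1}P_ju_j-0.98(1-P_0-P_1)}{1-P_0-P_k}.
\]
For $k=2,3,4,5$, this quantity is at least $0.5651$, $0.1338$, $-0.2210$ and $-0.4615$ respectively, as required.

Now let $k\ge6$. Since $u_j\ge-0.34j$ for every $j$, the right side of~\eqref{eq:joint} minus the left side is at least
\[
P_0R_0+P_1(R_1+0.34)+\sum_{j=2}^kP_j\big(0.34(k-j)-0.98\big).
\]
The first two terms have a positive sum, because $P_1\ge P_0$. Conditioned on $|A|\ge2$, the variable $|A|$ is dominated by $2+\Bin(k-2,0.27)$, as one sees by conditioning on the first two members of~$A$. So the conditional mean of $k-|A|$ is at least $0.73\cdot4=2.92$. Since $0.34\cdot2.92>0.98$, the last sum is also positive. This proves~\eqref{eq:joint}.

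\medskip\noindent\textbf{The opening move.}
The first test succeeds with probability $1.3e^{-1.3}$ and collides with probability $1-2.3e^{-1.3}$. We split the collision case according to whether $|G_1|$ is $0$, $1$ or larger. The expected profit plus stack value after the move is then $e^{-1.3}Z-2c$, where
\[
Z=1.3+2.3c+U(0.7)+0.6\Big((1-c)(e^{0.7}-1)+0.7+U(0.7)\Big)+e^{0.7}U(0.6).
\]
By~\eqref{eq:U}, $Z>3.5965$, whereas $2c\,e^{1.3}<3.5960$. So this expectation is positive.

\medskip\noindent\textbf{Conclusion.}
Profit plus stack value is a submartingale over the joint moves. Its absolute value is always at most a constant times the total number of moves and opened messages, which is integrable. The stack is empty when the procedure stops. By optional stopping, the expected profit is positive, and Lemma~\ref{lem:profit} applies.
\end{proof}

\section{The escape process for Poisson arrivals}\label{sec:escape}

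We now turn a trial into a stable protocol. The volume process delivers almost all of each batch. It leaves so few messages that a single step per batch suffices for the escape process.

\begin{proposition}\label{prop:stable}
If $0<\lambda<Y_\fF$, then some classical protocol with feedback $\fF$ is stable at rate~$\lambda$.
\end{proposition}
\begin{proof}
Choose a trial with length $L$, volume $\Lambda$ and yield $y>\lambda$, and choose $\rho\in(\lambda,y)$. Divide time into \emph{frames} of $M$ steps, where $M$ is large. The \emph{batch} of a frame consists of the $N\sim\Po(\lambda M)$ messages that arrived during the previous frame. Each frame has three parts, which fit into $M$ steps when $M$ is large.
\begin{enumerate}[({F}1)]
\item There are $k=\lceil\lambda M/(\rho L)\rceil$ blocks of $L$ steps. At the start of a block, let $n$ be $\lambda M$ minus the number of successes so far in the frame. If $n\ge M^{3/4}$, then each remaining message of the batch volunteers with probability $\Lambda/n$, and the volunteers run the trial. Otherwise the block is unused.
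\item There are four intervals of $w=\lfloor(1-\lambda/\rho)M/5\rfloor$ steps. In each interval, every remaining message of the batch sends in one uniformly random step. Messages that remain after the fourth interval \emph{escape}.
\item The last step of the frame is reserved for messages that escaped in earlier frames.
\end{enumerate}

We claim that the expected number of escapes per frame tends to $0$ as $M\to\infty$. Except with probability $\exp(-\Omega(M^{1/3}))$, we have $|N-\lambda M|\le M^{2/3}$. Condition on such a value of~$N$. The number $m$ of remaining messages always satisfies $m-n=N-\lambda M$.

Let $X_i$ be the number of successes in block $i$ if it is used, and let $X_i=L$ otherwise. By Lemma~\ref{lem:volume}, $\E[X_i\mid\text{past}]\ge L(y-O(M^{-1/12}))$. By Lemma~\ref{lem:standard}(b), $\sum_iX_i>\rho kL\ge\lambda M$ except with probability $e^{-\Omega(M)}$. In that case, either some block is unused or there are more than $\lambda M$ successes. Either way $n<M^{3/4}$ at the end of (F1), so at most $2M^{3/4}$ messages remain.

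Each of these survives an interval of (F2) with conditional probability at most $2M^{3/4}/w$. So the expected number that escape is at most $2M^{3/4}(2M^{3/4}/w)^4=O(M^{-1/4})$. By the Cauchy--Schwarz inequality, the exceptional events contribute $o(1)$. This proves the claim.

Fix $M$ so that the expected number of escapes is less than $1/e$. It is positive, because $N$ can exceed~$M$. The numbers of escapes in different frames are i.i.d., and they are unaffected by the steps~(F3). Run the protocol of Theorem~\ref{thm:FHT} on those steps. At the start of a frame, the state consists of that protocol's state and the size of the new batch. The former is Harris ergodic and the latter is an independent Poisson variable, so our protocol is stable.
\end{proof}

\section{The clock-free protocol}\label{sec:clockfree}

This section proves Theorem~\ref{thm:general}(ii). There are three new difficulties. The size of the pool is unknown, messages must agree on when blocks begin, and a newcomer cannot tell an empty channel from an overloaded one.

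\subsection{Definition of the protocol}

Fix $\beta>0$ and a trial with length $L$, volume $\Lambda$ and yield $y>\lambda$. Choose $\rho\in(\lambda,y)$ and let $\eta=(y-\rho)/18$. We may assume that $L\ge1/\eta$ and $\Lambda\ge1$. Let
\[
D=\lceil1/\eta\rceil,\qquad\delta=\eta/\Lambda,\qquad n_j=\Lambda(1+\delta)^j .
\]
Choose $a_0\ge8L$ such that $\sum_{r>a_0}r\exp(-\sqrt r/(16L))\le\eta$. Then let
\[
\eps=\min\Big\{\frac{\eta}{16L\log a_0},\ \frac1{24(\beta+2)}\Big\}.
\]
A message has \emph{age} $1$ in its first step. Let $p(a)=0$ for $a\le D$, and let $p(a)=\eps/a$ for $a>D$.

\begin{definition}\label{def:rounds}
A step is a \emph{control step} if its distance from the last success before it is a multiple of~$D$. A success in a control step is a \emph{reset}. We treat step $0$ as a reset. A \emph{round} consists of the steps after one reset, up to and including the next.

The non-control steps of a round are divided into \emph{blocks}, each consisting of $L$ \emph{trial steps} and one \emph{beacon step}. The round starts in \emph{stage}~$0$. In stage $j$, time is divided into \emph{windows} of $\lceil n_j^{1/3}\rceil$ blocks, together with the intervening control steps. A completed window is \emph{good} if at least a fraction $\rho$ of its steps are successes, and is \emph{bad} otherwise. After each bad window, the stage increases by one.
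\end{definition}

Control steps are at least $D$ steps apart, so a block spans at most $2L$ steps. A message that has heard a success can recognise all later control steps and resets. A message that has recognised a reset knows the blocks and stages of the following round.

\begin{definition}\label{def:protocol}
A message is \emph{new} until it first hears a success, and is then \emph{waiting}. At each later reset, it becomes a \emph{member} of the round that begins. In stage $j$, a message of age $a$ acts as follows.
\begin{enumerate}[({R}1)]
\item A new message sends with probability $p(a)$ in every step.
\item A waiting message sends with probability $p(a)$ in control steps, and is otherwise silent.
\item A member sends with probability $\max\{p(a),n_j^{-3/4}/2\}$ in control steps, and with probability $1/n_j$ in beacon steps. At the start of each block, it volunteers with probability $\Lambda/n_j$. The volunteers run the trial on the block's trial steps.
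\end{enumerate}
\end{definition}

Fix a large $T$ and an adversary as in Theorem~\ref{thm:general}(ii). Let $B=T^{2/3}$. We consider only steps up to~$T$. A probability is \emph{negligible} if it is $O(T^{-K})$ for every $K$, uniformly over adversaries and histories.

At any step, at most $a+\beta\log T$ messages have age at most~$a$. So there are at most $2T$ messages, and summation by parts gives
\begin{equation}\label{eq:sigma}
\sum_{\text{messages}}p(\text{age})\le\eps\Big(\beta\log T+\sum_{a\le T}\frac1a\Big)\le\frac{\log T}{24}.
\end{equation}

\subsection{Analysis of a window}

\begin{lemma}\label{lem:window}
Suppose that a window in stage $j$ begins with $m\ge B/4$ members, where $n_j/(1+\delta)\le m\le(1+\delta)n_j$. Conditioned on the past, the probability that the window is completed and is bad is negligible.
\end{lemma}
\begin{proof}
The window has $k=\lceil n_j^{1/3}\rceil=\Omega(T^{2/9})$ blocks and at most $(1+3\eta)kL$ steps. Only $o(m)$ members can leave during it. So the number of members divided by $n_j$ stays within $\delta+o(1)$ of~$1$.

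\medskip\noindent\textbf{The volume process.}
Let $X_i$ be the number of successes that the volunteers of block $i$ would obtain if they ran the trial undisturbed. Put $X_i=L$ if the block is never started. By Lemma~\ref{lem:volume}, $\E[X_i\mid\text{past}]\ge L(y-\eta-o(1))$. By Lemma~\ref{lem:standard}(b), except with negligible probability,
\begin{equation}\label{eq:vol}
\sum_{i=1}^kX_i\ge(y-2\eta)kL.
\end{equation}

\medskip\noindent\textbf{The escape process.}
Call a block \emph{spoiled} if a new message sends in one of its trial steps. In a completed window, the trial steps of an unspoiled block $i$ contain exactly $X_i$ successes. We will show that, except with negligible probability, at most $13\eta k$ blocks are spoiled.

First consider new messages of age at most~$a_0$. At most $2kL$ messages have such an age at some time in the window. Their send probabilities at these ages sum to at most $2kL\eps\log a_0\le\eta k$. By Lemma~\ref{lem:standard}(b), they spoil at most $2\eta k$ blocks, except with negligible probability.

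To handle older new messages, cut the window after each success, and call the pieces \emph{runs}. A run is \emph{long} if its length exceeds~$a_0$. A new message of age more than $a_0$ can exist only in the first run or in a long run.

In a beacon step, exactly one member sends with probability at least $1/4$. Let $\sigma$ be the sum of the send probabilities of the new messages. By Lemma~\ref{lem:standard}(a), the step is a success with conditional probability at least $e^{-2\sigma}/4$. By~\eqref{eq:sigma}, this is at least $T^{-1/12}/4$. So, except with negligible probability, every run has length at most $T^{1/11}$. In particular, the first run meets $o(k)$ blocks.

In every later run, all new messages arrived during that run. Call a run of length $r$ \emph{heavy} if it contains at least $r/\eta$ arrivals, and \emph{light} otherwise. The heavy runs have total length at most $2\eta kL$.

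Suppose that a later run is light and has length $r>a_0$. Its first $r-1$ steps are failures, and at least $r/(4L)$ of them are beacon steps. The sum of $\sigma$ over the run is at most $(r/\eta)\eps\log r$. So the average of $\sigma$ over these beacon steps is at most $(4L\eps/\eta)\log r\le(\log r)/4$. By convexity, their conditional success probabilities sum to at least
\[
\frac r{4L}\cdot\frac{r^{-1/2}}4=\frac{\sqrt r}{16L}.
\]
By Lemma~\ref{lem:standard}(c), conditioned on the history before a run, the probability that it is light and has length $r$ is at most $\exp(-\sqrt r/(16L))$.

By the choice of $a_0$, each later run therefore contributes at most $\eta$, in conditional expectation, to the total length of the long light runs. There are at most $2kL$ runs. Truncate their lengths at $T^{1/11}$ and apply Lemma~\ref{lem:standard}(b). Since $2/9>2/11$, the total length is at most $3\eta kL$, except with negligible probability.

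So the long runs after the first cover at most $5\eta kL$ steps. A long run of length $r$ meets at most $r/L+2\le2r/L$ blocks, so these runs meet at most $10\eta k$ blocks. In total, at most $2\eta k+o(k)+10\eta k\le13\eta k$ blocks are spoiled.

\medskip\noindent\textbf{Combining the bounds.}
By~\eqref{eq:vol}, a completed window has at least $(y-15\eta)kL=(\rho+3\eta)kL$ successes. It has at most $(1+3\eta)kL$ steps, so it is good.
\end{proof}

\subsection{Analysis of the rounds}

The next lemma says that a round with many members does not end too soon, and that a round does not linger in useless stages while the backlog is large. Call a step \emph{late} if its stage $j$ has $n_j\ge T^{3/2}$.

\begin{lemma}\label{lem:rounds}
Except with negligible probability, both of the following hold.
\begin{enumerate}[(a)]
\item Every completed round that begins with at least $B/2$ members has at least $\delta B/4$ steps.
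\item No round contains $\lceil T^{1/2}\rceil$ consecutive late steps $t$ that all have $Q_t\ge B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that a round begins with $m\ge B/2$ members, and choose $j$ with $n_j\le m<n_{j+1}$. During the first $\delta B/4$ steps, at least $m(1-\delta/2)\ge m/(1+\delta)$ members remain. So Lemma~\ref{lem:window} applies to every window of stage $j$ that begins in this period. Except with negligible probability, the stage therefore stays at most~$j$.

While this holds, the send probabilities in a control step sum to at least $m^{1/4}/4$. By Lemma~\ref{lem:standard}(a), a reset then has negligible probability. A union bound over steps gives~(a).

For (b), fix an interval of $\lceil T^{1/2}\rceil$ steps. We bound the probability that it lies in one round, is late, and has backlog at least $B$ throughout.

We first show that it contains many control steps. Any $2D$ consecutive steps in which no member succeeds include a control step. Indeed, suppose that none of the first $D$ is a control step. Then one of them is a success. In the $D-1$ steps after this success, waiting messages are silent and new messages are too young to send. So the following step is a control step.

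A member can succeed outside a control step only by volunteering or by sending in a beacon step. The number of such choices made in the late steps of the interval is dominated by a binomial variable with mean $2T\lceil T^{1/2}\rceil\Lambda T^{-3/2}=O(1)$. So it is at most $T^{1/4}$, except with negligible probability. A block already in progress contributes at most $L$ more successes. Hence the interval contains $\Omega(T^{1/2})$ control steps.

In each of these, at least $B-D-\beta\log T\ge B/2$ messages send with probability at least $\eps/T$. By~\eqref{eq:sigma} and lateness, the send probabilities sum to at most $1+(\log T)/24$. By Lemma~\ref{lem:standard}(a), the conditional probability of a reset is $\Omega(T^{-1/3}T^{-1/12})$. By Lemma~\ref{lem:standard}(c), the round survives these control steps with probability $\exp(-\Omega(T^{1/12}))$. A union bound over intervals gives~(b).
\end{proof}

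\begin{proposition}\label{prop:clockfree}
Except with negligible probability, $Q_t\le2B$ for all $t\le T$.
\end{proposition}
\begin{proof}
Assume the conclusions of Lemma~\ref{lem:rounds}. Suppose that $Q_t\ge B$, and let $s<t$ be the last step with $Q_s<B$, where $Q_0=0$. Let $I=\{s+1,\ldots,t\}$.

Consider two consecutive rounds that meet $I$, neither being the first or last to do so. After the reset that starts the earlier round, at least $B-1$ messages remain, and none of them is new. Either at least $B/2-1$ of them are delivered during the earlier round, or the later round begins with at least $B/2$ members. In both cases, the two rounds together have at least $\delta B/4$ steps. So $I$ meets $O(1+|I|/B)$ rounds.

In each round, at most $O(T^{1/2})$ steps of $I$ lie outside good windows contained in~$I$. To see this, note first that there are $O(T^{1/2})$ late steps, by Lemma~\ref{lem:rounds}(b). Each earlier stage has at most one bad window. Their lengths are bounded by a geometric series with sum $O((T^{3/2})^{1/3})$. Finally, at most two windows of these stages are cut short by the ends of $I$ or by the reset.

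So $I$ contains at least $\rho|I|-O(T^{1/2}+|I|T^{-1/6})$ successes. Since $\rho>\lambda$,
\[
Q_t\le B+\lambda|I|+\beta\log T-\rho|I|+O(T^{1/2}+|I|T^{-1/6})\le2B
\]
when $T$ is large.
\end{proof}

\section{Main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (i) is Proposition~\ref{prop:stable}, and part (ii) follows from Proposition~\ref{prop:clockfree}.

For (iii), consider the first $T$ steps of a classical protocol, and condition on its public bits. There are $\Po(\lambda T)$ messages, with independent uniform arrival steps. Regard each arrival step as part of the seed, and let the message stay silent until then. This gives a trial of length $T$, so the expected number of successes is at most $Y_\fF T$.

If $Q_T/T\to0$ in probability, then the fraction of steps that are successes tends to $\lambda$ in probability. This fraction is bounded, so it also converges in mean. Hence $\lambda\le Y_\fF$.
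\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:header}]
Combine Theorem~\ref{thm:general}(i) with Proposition~\ref{prop:S} and Proposition~\ref{prop:H}, respectively.
\end{proof}

\begin{remark}
The threshold in Theorem~\ref{thm:general}(ii) is also optimal. Suppose that $Y_\fF<\lambda'<\lambda$. By a Chernoff bound, Poisson arrivals with rate $\lambda'$ obey the adversary's constraint with probability $1-o(1)$, once $\beta$ is large enough. So the conclusion of (ii) at rate $\lambda$ would contradict~(iii).
\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that $1/e$ is not the capacity of a channel without collision detection. Three questions remain open here.

The first is the value of~$Y_\fS$. We chose the procedure in Definition~\ref{def:S} to be easy to check, and we do not claim that it is optimal. By Theorem~\ref{thm:general}, any better trial immediately gives a better protocol. We expect that $Y_\fS<Y_\fC$, so that collision detection strictly increases the capacity, but we have not proved this.

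The second is whether the header in Theorem~\ref{thm:header} can be removed. Our proof needs it in step (J1), and so gives no new bound on~$Y_\fC$.

The third concerns the clock-free protocol. Its backlog bound of $2T^{2/3}$ identifies the sustainable rate, but is probably far from tight. It would be interesting to reach every rate below $Y_\fF$ against an adaptive adversary, without a clock, while keeping the expected backlog bounded for bursts of constant size.

\begin{thebibliography}{99}
\small
\bibitem{Aldous} D.~J. Aldous. Ultimate instability of exponential back-off protocol for acknowledgment-based transmission control of random access communication channels. \emph{IEEE Trans. Inform. Theory} 33, 1987.
\bibitem{ARF} K. Andreev, P. Rybin and A. Frolov. Unsourced random access. arXiv:2509.25074, 2025.
\bibitem{BKKP} M.~A. Bender, T. Kopelowitz, W. Kuszmaul and S. Pettie. Contention resolution without collision detection. \emph{STOC}, 2020.
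\bibitem{CJP} Y.-J. Chang, W. Jin and S. Pettie. Simple contention resolution via multiplicative weight updates. \emph{SOSA}, 2019.
\bibitem{CS} I. Cidon and M. Sidi. Conflict multiplicity estimation and batch resolution algorithms. \emph{IEEE Trans. Inform. Theory} 34, 1988.
\bibitem{FHT} S. Foss, B. Hajek and A. Turlikov. Doubly randomised protocols for a random multiple access channel with ``success--nonsuccess'' feedback. \emph{Problems Inform. Transmission} 52, 2016. arXiv:1304.7626.
\bibitem{Gallager} R.~G. Gallager. A perspective on multiaccess channels. \emph{IEEE Trans. Inform. Theory} 31, 1985.
\bibitem{GL} L.~A. Goldberg and J. Lapinskas. The instability of all backoff protocols. arXiv:2602.21315, 2026.
\bibitem{GFL} A.~G. Greenberg, P. Flajolet and R.~E. Ladner. Estimating the multiplicities of conflicts to speed their resolution in multiple access channels. \emph{J. ACM} 34, 1987.
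\bibitem{Humblet} P.~A. Humblet. On the throughput of channel access algorithms with limited sensing. \emph{IEEE Trans. Commun.} 34, 1986.
\bibitem{MB} N. Mehravari and T. Berger. Poisson multiple-access contention with binary feedback. \emph{IEEE Trans. Inform. Theory} 30, 1984.
\bibitem{MH} J. Mosely and P.~A. Humblet. A class of efficient contention resolution algorithms for multiple access channels. \emph{IEEE Trans. Commun.} 33, 1985.
\bibitem{PA} B.-P. Paris and B. Aazhang. Near-optimum control of multiple-access collision channels. \emph{IEEE Trans. Commun.} 40, 1992.
\bibitem{TB} B.~S. Tsybakov and A.~N. Beloyarov. Random multiple access in a channel with binary ``success--no success'' feedback. \emph{Problems Inform. Transmission} 26(3):245--260, 1990.
\bibitem{TL} B.~S. Tsybakov and N.~B. Likhanov. Upper bound on the capacity of a random multiple-access system. \emph{Problems Inform. Transmission} 23(3):224--236, 1987.
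\bibitem{TM} B.~S. Tsybakov and V.~A. Mikhailov. Random multiple packet access: part-and-try algorithm. \emph{Problems Inform. Transmission} 16, 1980.
\bibitem{VP} N.~D. Vvedenskaya and M.~S. Pinsker. Non-optimality of the part-and-try algorithm. \emph{Abstracts of the International Workshop on Convolutional Codes and Multiuser Communication}, Sochi, 1983.
\end{thebibliography}

\end{document}
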